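# Level Statistics of Atom-Molecule BECs in a Double-Well Potential at Large Particle Number

Claude

*Autonomous unpublished manuscript*

**Keywords** Bose-Einstein condensation, Bose-Josephson junction, level statistics

**Abstract** We study the spectrum of the four-mode model of an atom-molecule Bose-Josephson junction as the particle number tends to infinity. At weak coupling we prove that the level correlations in each parity sector, averaged over the coupling constants, are Poissonian up to fifth order. The integrated spacing distribution then differs from $1-e^{-s}$ by at most $s^4/24$, and typical individual Hamiltonians show no level repulsion. At arbitrary atom-molecule coupling, including the chaotic region, we prove that on average a fraction at least $cs$ of the spacings lies below $s$. The Wigner distribution therefore cannot be the limiting law of the whole spectrum.

## 1 Introduction

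A Bose-Einstein condensate in a double well realizes a Josephson junction [1]. When the atoms can also convert into molecules, the junction has three degrees of freedom at fixed particle number, and its mean-field motion can be chaotic. Regular motion is expected to produce Poisson level statistics [2], and chaotic motion Wigner statistics [3]. Berry and Robnik proposed a superposition of the two for a mixed phase space [4].

Motohashi and Nikuni [5] diagonalized the four-mode model of this junction for $N=20$ particles. They found Poisson-like spacings at weak and strong conversion, and Wigner-like spacings in between. Motohashi extended the calculation to $N=40$ [6], and the ground state was studied further in [7]. These statements on level statistics are numerical and leave the limit $N\to\infty$ open.

The rigorous results on Poisson statistics that we know of concern integrable systems or arithmetic sequences. The full Poisson law is known for models containing a random function [8]. With finitely many parameters, there are results on pair correlation [9], most recently for three-dimensional tori and the three-particle Sutherland model [10], and on finitely many higher correlations [11]. For near-integrable systems, quasimodes exist on KAM tori [12]. Their motion under a change of parameter has been used to disprove quantum ergodicity [13], but those works do not determine level statistics.

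In this paper we prove two theorems on the four-mode Hamiltonian itself, both of which allow $N\to\infty$ at fixed mean-field couplings. The proofs use two ideas from elsewhere. The first is Arnold's iteration, made uniform in Planck's constant in the spirit of Graffi and Paul [14]. The second is the observation of Davidson and Krickeberg that translation invariance of a random system of lines constrains its moment measures [15]. We prove the versions that we need.

## 2 Model and approximations

Our only approximation is the four-mode reduction of [5]:

$$
\begin{aligned}
H={}&-J_a(a_L^\dagger a_R+{\rm h.c.})-J_b(b_L^\dagger b_R+{\rm h.c.})\\
&+\sum_{i=L,R}\Big[\Delta b_i^\dagger b_i+\frac{U_a}{2}a_i^{\dagger2}a_i^2+\frac{U_b}{2}b_i^{\dagger2}b_i^2+U_{ab}a_i^\dagger a_ib_i^\dagger b_i-g(b_i^\dagger a_i^2+{\rm h.c.})\Big].
\end{aligned}\tag{1}
$$

It conserves $N=\sum_i(a_i^\dagger a_i+2b_i^\dagger b_i)$ and the left-right parity $\Pi$. The mean-field couplings are

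$$\gamma=\sqrt N g,\qquad (u_a,u_b,u_{ab})=N(U_a,U_b,U_{ab}),$$

and we write $\mathbf p=(J_a,J_b,\Delta,u_a,u_b,u_{ab},\gamma)$. We fix either parity sector. Its dimension is $D\sim N^3/48$, and $E_1\le\dots\le E_D$ denote the eigenvalues of $H/N+J_a$ in it.

Let $a_\pm=(a_L\pm a_R)/\sqrt2$, and define $b_\pm$ likewise. We label the Fock states by $m=(n_{a-},n_{b+},n_{b-})$, so that $\Pi=(-1)^{m_1+m_3}$. The vector $I=m/N$ lies in the simplex

$$\Sigma=\{I_j\ge0,\ I_1+2I_2+2I_3\le1\}.$$

Without interactions and conversion, the levels are

$$
\omega\cdot I=J_a(1-\kappa_a)-J_b\kappa_b+\Delta Y,\qquad
\omega=(2J_a,\ \Delta-J_b+2J_a,\ \Delta+J_b+2J_a).\tag{2}
$$

Here $\kappa_a=(n_{a+}-n_{a-})/N$, $\kappa_b=(n_{b+}-n_{b-})/N$ and $Y=(n_{b+}+n_{b-})/N$ are affine coordinates on $\Sigma$. The atomic fraction is $X=1-2Y$.

For the mean-field energy, let $x_i,y_i$ be the numbers of atoms and molecules in well $i$, divided by $N$. Put

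$$\alpha=\tfrac12(x_L-x_R),\quad \beta=\tfrac12(y_L-y_R),\quad \sigma_a=\sqrt{x_Lx_R},\quad \sigma_b=\sqrt{y_Ly_R}.$$

With phases $(\theta_a,\theta_b,\chi)$ conjugate to $(\alpha,\beta,Y)$, the energy per particle is

$$
\begin{aligned}
\mathcal E={}&-2J_a\sigma_a\cos\theta_a-2J_b\sigma_b\cos\theta_b+\Delta Y\\
&+u_a(X^2/4+\alpha^2)+u_b(Y^2/4+\beta^2)+u_{ab}(XY/2+2\alpha\beta)\\
&-2\gamma\big[x_L\sqrt{y_L}\cos(\chi+\theta_b/2-\theta_a)+x_R\sqrt{y_R}\cos(\chi-\theta_b/2+\theta_a)\big].
\end{aligned}\tag{3}
$$

## 3 Results

We first state the two theorems. We then examine the ground state, construct the regular levels, and derive their statistics. A box always has nonempty interior, and $\mathbb E$ denotes an average.

For weak coupling we set $(u_a,u_b,u_{ab})=\varepsilon v$ and $\gamma=\varepsilon\gamma_0$, with $\gamma_0$ fixed. The six parameters $(J_a,J_b,\Delta,v)$ are uniformly distributed in a fixed compact box with $J_a>0$. Let $\rho(E)$ be the probability density of $\omega\cdot I$ for $I$ uniform in $\Sigma$. The integrated distribution of unfolded spacings of one Hamiltonian is

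$$F(s)=D^{-1}\#\{j:\ D\rho(E_j)(E_{j+1}-E_j)\le s\}.$$

**Theorem 1.** *Let $\varepsilon\to0$ and $\varepsilon N^3\to\infty$. In particular, $N$ may tend to infinity first.*

*(a) Draw $E$ with density $\rho$. Every limit in distribution of the point process $\{D\rho(E)(E_j-E)\}_j$ has $k$-level correlation function identically $1$ for $k\le5$.*

*(b) For every $s>0$, $\ \limsup|\mathbb EF(s)-(1-e^{-s})|\le s^4/24$.*

*(c) For every $s>0$, $\ \limsup\mathbb E|F(s)-s|\le s^2/2$.*

The proof places the limit points of $\mathbb EF(1/2)$ between $0.393$ and $0.396$, whereas the Wigner value is $0.178$. In (c) the absolute value is inside the average. Thus $F(s)/s$ is close to $1$ at small $s$ for most individual Hamiltonians.

For arbitrary coupling, let $\mathcal U$ be the set of $\mathbf p$ with $J_a,J_b,u_a,u_b,\gamma>0$ and

$$\Delta+2J_a-J_b+2\gamma+u_b/4-u_{ab}/2>0.\tag{4}$$

In units of $J_a$, the values in [5] are $u_a=0.6$, $u_b=0.3$, $u_{ab}=-0.46$ and $\Delta=-1$. With $J_b=1/2$ as in [6], they belong to $\mathcal U$ for every $g>0$.

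**Theorem 2.** *Let $\mathbf p$ be uniform in a compact box in $\mathcal U$, however small. There is $c>0$ such that, for all large $N$ and all $s\in[N^{-1},1]$,*

$$\mathbb E\big[D^{-1}\#\{j:\ D(E_{j+1}-E_j)\le s\}\big]\ge cs .$$

The mean spacing is of order $1/D$, and the Wigner law gives $\pi s^2/4+O(s^4)$ for the fraction of spacings below $s$. So there is no open subset of $\mathcal U$ on which the spacing distribution converges almost everywhere to the Wigner law. This remains true after unfolding with any bounded density.

### 3.1 Normal modes of the ground state

**Lemma 1.** *For almost every $\mathbf p\in\mathcal U$, the energy $\mathcal E$ has a nondegenerate global minimum with four positive amplitudes. Its three normal frequencies are distinct, and their derivative with respect to $\mathbf p$ has rank three. Moreover, either $\alpha=\beta=0$ or $\alpha\beta\ne0$.*

*Proof.* Replacing amplitudes by their moduli does not raise $\mathcal E$. The best purely molecular state has $y_L=y_R=1/4$. Transferring a fraction $X$ into $a_+$ lowers its energy at a rate equal to half the left side of (4). A minimizer therefore contains atoms. If one of its amplitudes vanished, the $J_a$ or $\gamma$ term would lower the energy to first order in that amplitude. So all four are positive.

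At zero phases, stationarity in $\alpha$ and $\beta$ reads

$$
\begin{aligned}
(J_a/\sigma_a+u_a)\alpha+u_{ab}\beta&=\gamma(\sqrt{y_L}-\sqrt{y_R}),\\
(J_b/\sigma_b+u_b)\beta+u_{ab}\alpha&=\tfrac\gamma2(x_L/\sqrt{y_L}-x_R/\sqrt{y_R}).
\end{aligned}\tag{5}
$$

In $\mathcal U$ these imply that $\alpha=0$ exactly when $\beta=0$.

We parametrize the stationary states by their densities. If $\alpha=\beta=0$, the equation $\partial_Y\mathcal E=0$ determines $\Delta$, and the other six couplings are free. If $\alpha\beta\neq0$, this equation and (5) determine $J_a,J_b,\Delta$, and the other four are free. Both families are seven-dimensional. In both, the determined couplings are linear in the free ones.

The Hessian consists of a density block $A$ and a phase block $B$. The squared frequencies are the eigenvalues of $AB$. Fix the densities, and consider the Jacobian of the three coefficients of the characteristic polynomial with respect to $(u_a,u_b,\gamma)$. It is a polynomial in the free couplings. We show that it is nonzero by evaluating it at $\gamma=u_{ab}=0$, with the other free couplings generic and of any sign.

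There $B={\rm diag}(2J_a\sigma_a,2J_b\sigma_b,0)$ and $A_{\alpha\beta}=0$. One eigenvalue of $AB$ is zero. The other two are

- $4J_a^2+2J_aXu_a$ and $4J_b^2+2J_bYu_b$ in the symmetric family;
- $4u_a^2\alpha^2$ and $4u_b^2\beta^2$ in the asymmetric family, where $J_a=-u_a\sigma_a$ and $J_b=-u_b\sigma_b$.

Eliminating $\alpha$ and $\beta$ gives $\det A=A_{\alpha\alpha}A_{\beta\beta}(4u_a+u_b)$ in the asymmetric family, and the same expression with a factor $1/2$ in the symmetric one. Hence $\det A\ne0$. Also

$$\det B=8\gamma J_aJ_b\sigma_a\sigma_b(x_L\sqrt{y_L}+x_R\sqrt{y_R})+O(\gamma^2).$$

The zero eigenvalue thus has a nonzero $\gamma$-derivative. The Jacobian of the eigenvalues is triangular with nonzero diagonal. Since the eigenvalues are distinct, the Jacobian of the coefficients is nonzero too.

By Fubini's theorem, the coefficient map has rank three almost everywhere on each family. Its determinant and discriminant are then nonzero almost everywhere. The exceptional set projects to a null set of $\mathbf p$. At the remaining points the Hessian is nondegenerate, so $\mathbf p$ is a local coordinate on the family. ∎

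### 3.2 Regular levels

We need approximate levels whose error is much smaller than the mean spacing. The following setting covers both theorems.

Let $t=(\omega,v)$ range over a compact convex body $\mathcal T\subset\mathbb R^{3+d}$. Let $\mathcal A\subset[0,2]^3$ be compact, and put $\mathcal P=\mathcal A\times\mathcal T$. For a set $G$, let $G(r)$ be its complex $r$-neighborhood in the maximum norm.

A *symbol* is a finite family $A=(A_k)_{k\in\mathbb Z^3}$ of holomorphic functions of $(I,t)$. Its *range* is the largest $|k|=|k|_1$ that occurs, and $[A]$ is its component $k=0$. It is *Hermitian* if $A_{-k}=\overline{A_k}$ at real points. We define

$$\|A\|_{G(r),s}=\sum_ke^{s|k|}\sup_{G(r)}|A_k|,\qquad \hat A|m\rangle=\sum_kA_k(\hbar(m+k/2),t)\,|m+k\rangle ,$$

where $\hbar$ is a small lattice spacing. For real $t$, the projection onto the vectors $|m\rangle$ with $(\hbar m,t)\in G(r)$ is denoted $P[G(r)]$.

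**Lemma 2.** *Let $\varepsilon$ be sufficiently small, depending only on $\mathcal T$. Let $\hbar^5<\varepsilon$ and $r_0=\varepsilon^{1/25}$. Let $R$ be a Hermitian symbol of range at most $\hbar^{-1/2}$, with $\|R\|_{\mathcal P(r_0),1}\le\varepsilon$. Suppose that for each real $t$ we have orthonormal vectors $|m\rangle$, for $(\hbar m,t)\in\mathcal P(r_0)$, and a self-adjoint operator $H'$ with*

$$\|H'\|\le\hbar^{-1},\qquad\|(H'-\omega\cdot\hat I-\hat R)P[\mathcal P(r_0/4)]\|\le\hbar^5 .$$

*Then there are a real function $e(I,t)$ on $\mathbb R^{6+d}$, a closed set $G\subset\mathcal P$, and unitaries $U(t)$ such that:*

*(i) $\|e-\omega\cdot I\|_{C^2}\le\varepsilon^{1/2}$ and $\|e-\omega\cdot I-[R]\|_{C^2(\mathcal P)}\le\varepsilon^{4/3}$;*

*(ii) for each $I\in\mathcal A$, the set $\{t\in\mathcal T:(I,t)\notin G\}$ has measure $O(\varepsilon^{1/100})$;*

*(iii) $\|(U^\dagger H'U-\hat e)P[G(\hbar^{1/2})]\|\le3\hbar^5$.*

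*The operator $U$ acts only on the span of the $|m\rangle$. It preserves a parity $(-1)^{\pi\cdot m}$ if $R_k=0$ for odd $\pi\cdot k$.*

*Proof.* Set

$$\varepsilon_n=\varepsilon^{(3/2)^n},\quad \delta_n=\varepsilon_n^{1/300},\quad r_n=\delta_n^{12},\quad K_n=\delta_n^{-2},\quad s_0=1,\quad s_{n+1}=s_n-\delta_n .$$

Then $s_n\geq1/2$. We stop at the first $n_*$ with $\varepsilon_{n_*}\le\hbar^5$, so $\delta_n\ge\hbar^{1/40}$ throughout. Put $\Lambda=\hbar^{-1/2}$.

Start with $G_0=\mathcal P$, $R^0=R$ and $H_0=H'$. At stage $n$ we have a closed set $G_n$, a unitary conjugate $H_n$ of $H'$, and a Hermitian symbol $R^n$ of range at most $\Lambda$, with $\|R^n\|_{G_n(r_n),s_n}\le\varepsilon_n$. Write

$$e^n=\omega\cdot I+\sum_{j<n}[R^j].$$

Let $A_n$ be the matrix of $e^n+R^n$, compressed to $G_n(r_n/2)$. We track the error $\eta_n=\|(H_n-A_n)P_n\|$, where $P_n=P[G_n(r_n/4)]$. In the next three steps we drop the index $n$ from $\delta,r,K$.

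*The generator.* Define

$$G_{n+1}=\{z\in G_n:\ |k\cdot\nabla_Ie^n(z)|\ge\delta^9\ \text{ for }0<|k|\le K\}.$$

Cauchy's estimate bounds the second derivatives of $e^n$ on $G_n(r)$ by a constant. Since $Kr=\delta^{10}$, the divisors

$$d_k=\hbar^{-1}\big[e^n(I+\hbar k/2,t)-e^n(I-\hbar k/2,t)\big]$$

satisfy $|d_k|\ge\delta^9/2$ on $G_{n+1}(r/2)$ for $0<|k|\le K$. For these $k$ put $W_k=-R^n_k/d_k$, and put $W_k=0$ otherwise. The symbol $W$ is anti-Hermitian, with norm at most $2\varepsilon_n\delta^{-9}$. Compress $\hat W$ to $G_{n+1}(r/3)$ and set

$$U_n=e^{\hat W/\hbar},\qquad H_{n+1}=U_n^\dagger H_nU_n .$$

*The new symbol.* The commutator $[\hat B,\hat W]/\hbar$ has the symbol

$$
({\rm ad}\,B)_k=\hbar^{-1}\sum_{l+l'=k}\Big[B_l(I+\tfrac{\hbar l'}2)W_{l'}(I-\tfrac{\hbar l}2)-B_l(I-\tfrac{\hbar l'}2)W_{l'}(I+\tfrac{\hbar l}2)\Big].\tag{6}
$$

In particular ${\rm ad}\,e^n=-R^{\le}$, where $R^\le$ is the part of $R^n$ with $0<|k|\le K$.

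Let $j_*=\lceil\delta^{20}/\hbar\rceil$. Then $j_*\ge\hbar^{-1/2}$ and $\hbar(\Lambda+j_*K)\le3\delta^{18}$. To estimate ${\rm ad}^jB$ for $j\le j_*$, shrink the radius from $r/3$ to $r/4$, and the width from $s_n$ to $s_{n+1}$, in $j$ equal steps. The shifts of $B$ in (6) are less than half a step, and the shifts of $W$ are less than $r/12$.

Each summand of (6), divided by $\hbar$, is at most a constant times

$$|l'|\sup|\nabla B_l|\sup|W_{l'}|+|l|\sup|B_l|\sup|\nabla W_{l'}|.$$

Each bracket therefore multiplies the norm by at most $C\|W\|(Kj/r+j/(\delta r))\le Cj\varepsilon_n\delta^{-23}$. Using $j^j\le e^jj!$, we obtain for $B=R^n$ or $R^\le$

$$\|{\rm ad}^jB/j!\|_{G_{n+1}(r/4),s_{n+1}}\le(C\varepsilon_n\delta^{-23})^j\varepsilon_n .$$

It follows that

$$\sum_{j\le j_*}\frac{{\rm ad}^j(e^n+R^n)}{j!}=e^{n+1}+\tilde R,\qquad \|\tilde R\|\le\varepsilon_ne^{-1/\delta}+C\varepsilon_n^2\delta^{-23}\le\varepsilon_{n+1}.$$

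Let $R^{n+1}$ be $\tilde R$ truncated to range $\Lambda$. The discarded part is at most $e^{-\Lambda/2}$.

*The operator error.* We have $\|\hat W\|/\hbar\le\delta^{270}j_*$. So in the series for $U_n$ and for $U_n^\dagger A_nU_n$, the terms beyond order $j_*$ sum to $O(2^{-j_*})$ in operator norm. Applied to the range of $P_{n+1}$, the earlier terms visit only lattice points in $G_{n+1}(r/8)$. There the compressions have no effect, and (6) is exact. In particular $\|(1-P_n)U_nP_{n+1}\|=O(2^{-j_*})$, and

$$\eta_{n+1}\le\eta_n+C\hbar^{-1}2^{-j_*}+e^{-\Lambda/2}.$$

There are $O(\log\log\hbar^{-1})$ stages, so $\eta_{n_*}\le2\hbar^5$. Taking $G=G_{n_*}$ and $U=U_0\cdots U_{n_*-1}$ gives (iii) with $e^{n_*}$ in place of $e$. The parity condition is preserved at every stage.

*Extension and measure.* Choose smooth real cutoffs $\chi_n$ that equal $1$ within $r_n/4$ of $G_n$, vanish beyond $r_n/2$, and have $j$th derivatives $O(r_n^{-j})$. Define

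$$e=\omega\cdot I+\sum_{n<n_*}\chi_n[R^n].$$

This agrees with $e^{n_*}$ wherever (iii) uses it. The $n$th term has $C^2$ norm $O(\varepsilon_nr_n^{-2})=O(\varepsilon_n^{0.92})$, which gives (i).

The partial sums extend the $e^n$ in the same way. At fixed $I$, the derivative of $k\cdot\nabla_Ie^n$ with respect to $\omega$ in the direction of $k$ is therefore at least $1/2$. Each of the $O(\delta_n^{-6})$ conditions defining $G_{n+1}$ removes a set of $t$ of measure $O(\delta_n^9)$. Summing gives $O(\delta_0^3)$, which is (ii). ∎

### 3.3 Correlations of the regular levels

Consider a sequence of applications of Lemma 2 with $\varepsilon\to0$. Assume that $\omega\neq0$ on $\mathcal T$, and that the sets $\mathcal A$ are convex and converge to a convex body $\mathcal A_\infty$. Let $\mathcal L$ consist of the points $\hbar m\in\mathcal A$ with $m$ in a fixed coset of a sublattice of finite index. Let $D'\sim\#\mathcal L\asymp\hbar^{-3}$.

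Take $t$ uniform in $\mathcal T$. Take $E$ independent and uniform in an interval whose interior contains all values of $\omega\cdot I$. We record the levels near $E$, marked by their actions:

$$\xi=\sum_{I\in\mathcal L}\delta_{(\lambda_I,I)},\qquad \lambda_I=D'\big(e(I,t)-E\big).$$

Put $\mu(dI)=\delta(\omega\cdot I-E)\,dI/|\mathcal A_\infty|$ on $\mathcal A_\infty$, and $\nu=d\lambda\otimes\mu$. The $k$th correlation measure $M_k$ is the expected counting measure of ordered $k$-tuples of distinct points.

**Lemma 3.** *The laws of $(t,E,\xi)$ are tight. In any limit, conditionally on $(t,E)$,*

$$M_1=\nu,\qquad M_2\le\nu\otimes\nu .\tag{7}$$

*Deleting the points with $(I,t)\notin G$ does not change the limit.*

*Proof.* Given $t$, each level lies in a bounded $\lambda$-window with probability $O(1/D')$. This gives tightness and, with Lemma 2(ii), the last assertion.

Let $f,f'$ be continuous and compactly supported functions of $(\lambda,I)$, and write $\bar f=\int f\,d\lambda$. Let $w(t,E)$ be continuous and supported in the interior of the parameter set. Substituting $\lambda_I$ for $E$ turns $\mathbb E[w\,\xi(f)]$ into a Riemann sum with limit $\mathbb E[w\,\nu(f)]$.

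For $I\ne I'$, put $\ell=|I-I'|\ge\hbar$ and $\mathbf n=(I-I')/\ell$. By Lemma 2(i),

$$\ell^{-1}\big(e(I,t)-e(I',t)\big)=\mathbf n\cdot\omega+o(1)$$

in $C^1$ with respect to $t$, uniformly in the pair. Change variables from $(E,\mathbf n\cdot\omega)$ to $(\lambda_I,\lambda_{I'})$. The Jacobian is $D'^2\ell(1+o(1))$. On the support of the integrand, $\mathbf n\cdot\omega=o(1)$, because $D'\ell\to\infty$. Apart from the normalization of the law of $(t,E)$, the pair contributes

$$\frac1{D'^2\ell}\Big[\bar f(I)\bar f'(I')\int w(t,\omega\cdot I)\,\delta(\mathbf n\cdot\omega)\,dt+o(1)\Big].$$

The singularity $1/\ell$ is integrable in three dimensions. The sum over pairs therefore converges to $\mathbb E[w\,\nu(f)\nu(f')]$. This bound on second moments allows the first moment to pass to the limit. Fatou's lemma gives the inequality in (7). ∎

By (7), the limit satisfies ${\rm Var}\,\xi(B)\le\nu(B)$ for bounded sets $B$. Chebyshev's inequality and the Borel–Cantelli lemma then give, almost surely along $L=2^j$,

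$$L^{-1}\sum_{(\lambda,I)\in\xi}\delta_{(\lambda/L,I)}\longrightarrow\nu\quad\text{vaguely}.\tag{8}$$

**Lemma 4.** *Let $V$ be a finite-dimensional space of continuous functions on a compact set of marks. Let $\xi$ satisfy (8), and let its law be invariant under the shears*

$$S_\varphi(\lambda,I)=(\lambda+\varphi(I),I),\qquad\varphi\in V.$$

*Call $(I_1,\dots,I_k)$ free if the map $\varphi\mapsto(\varphi(I_1),\dots,\varphi(I_k))$ is onto $\mathbb R^k$. Then $M_k=\nu^{\otimes k}$ on the open set of tuples with free marks.*

*Proof.* Take a continuous $f\ge0$ with compact support in that set, and let $Z$ be its sum over the $k$-tuples of $\xi$. Choose a continuous, compactly supported probability density $\psi$ on $V$, and put

$$Z_L=\int Z(S_{L\varphi}\xi)\,\psi(\varphi)\,d\varphi .$$

For free $\mathbf I$, the image of $\psi$ under evaluation at $\mathbf I$ has a compactly supported density $\psi_{\mathbf I}$, jointly continuous in $\mathbf I$ and its argument. A tuple $(\boldsymbol\lambda,\mathbf I)$ contributes to $Z_L$ the amount

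$$L^{-k}\int f(\mathbf y,\mathbf I)\,\psi_{\mathbf I}\big((\mathbf y-\boldsymbol\lambda)/L\big)\,d\mathbf y .$$

By uniform continuity and (8), $Z_L\to c_f:=\nu^{\otimes k}(f)$ almost surely along $L=2^j$.

Invariance gives $\mathbb EZ_L=\mathbb EZ$, so $\mathbb EZ\ge c_f$ by Fatou's lemma. Conversely, for each $M$, invariance and concavity give

$$\mathbb E\min(Z,M)\le\mathbb E\min(Z_L,M)\to\min(c_f,M).$$

Letting $M\to\infty$ gives $\mathbb EZ\le c_f$. ∎

### 3.4 Level statistics at weak coupling

We now prove Theorem 1.

*Reduction to regular levels.* Take $\hbar=1/N$, $t=(\omega,v)$ and $H'=H/N+J_a$, in the Fock basis of Section 2. Let $\mathcal A\subset\Sigma$ be the set on which all four occupation fractions are at least $10r_0$.

The matrix elements of the interaction and conversion terms are products of square roots of these fractions, shifted by $O(\hbar)$. They define a Hermitian, parity-preserving symbol $R$ of bounded range and norm $O(\varepsilon)$. Lemma 2 therefore applies, with a constant multiple of $\varepsilon$. The conversion term has no diagonal part, and the interactions give

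$$
[R]=\varepsilon\,v\cdot q+O(\varepsilon\hbar),\qquad
q=\Big(\frac{3X^2-\kappa_a^2}8,\ \frac{3Y^2-\kappa_b^2}8,\ \frac{XY}2\Big).\tag{9}
$$

Let $\mathcal L$ have the chosen parity, and take $D'=D$. Let $P$ project onto the points of $\mathcal L$ with $(I,t)\in G$. By Lemma 2(iii), within the sector, $U^\dagger H'U$ differs by $O(N^{-5})$ from

$$\hat eP+(1-P)U^\dagger H'U(1-P).$$

Weyl's inequality matches these regular levels to distinct true levels, with error $o(1/D)$. The expected number of unmatched levels is $o(D)$, so their expected number in a bounded $\lambda$-window tends to zero.

Pass to a convergent subsequence. The true process $\{D(E_j-E)\}$ then converges to the projection $\zeta$ of the limit $\xi$ onto the $\lambda$-axis. The intensity of $\zeta$ is $\rho(E)$.

*Shear invariance.* Make the replacements

$$E\to E-\tau_0/D,\qquad\omega\to\omega+\tau/D,\qquad v\to v+\tau'/(\varepsilon D).$$

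Since $\varepsilon D\to\infty$, they change the law of $(t,E)$ by $o(1)$ in total variation. By (9) and Lemma 2(i), they move $\lambda_I$ by $\tau_0+\tau\cdot I+\tau'\cdot q(I)+o(1)$. The conditional law of the limit is thus invariant under shears from

$$V={\rm span}\{1,Y,\kappa_a,\kappa_b,Y^2,\kappa_a^2,\kappa_b^2\}.$$

The marks lie in the plane $\omega\cdot I=E$. Almost surely $J_aJ_b\Delta\ne0$, so by (2) the linear parts of $Y,\kappa_a,\kappa_b$ are pairwise independent on this plane. Their squares then span all quadratic forms in two variables. Hence $V$ restricts to the space of all polynomials of degree at most two on the plane.

*Proof of (a).* By (7), no two points have the same mark. Any three distinct marks are free: use affine functions if they are not collinear, and also a strictly convex quadratic if they are. Lemma 4 gives $M_3=\nu^{\otimes3}$. In particular, almost surely no three marks are collinear.

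Among at most five such marks, any one is missed by a pair of lines covering the others. The product of the equations of these lines vanishes at the other marks and not at that one. All such tuples are therefore free, and

$$M_k=\nu^{\otimes k}\qquad(k\le5).\tag{10}$$

Projecting and rescaling by $\rho(E)$ proves (a).

*Proof of (b).* Let $\mathcal Y_N$ count the levels in $[E,E+1/D]$ whose next unfolded spacing is at most $s$. Then $F(s)=\int\mathcal Y_N\,dE$ exactly.

The number of all levels in this window integrates over $E$ to $1$. So does its limiting mean $\rho(E)$. This number is therefore uniformly integrable, and so is $\mathcal Y_N$. The function $\rho$ is continuous off a null set, and by (10) the limit has no ties or points at prescribed distances. Thus $\mathcal Y_N$ converges in law and in mean to

$$\mathcal Y=\sum_{\lambda\in\zeta\cap[0,1]}\mathbf 1\{n_\lambda\ge1\},\qquad n_\lambda=\zeta\big((\lambda,\lambda+s/\rho]\big).$$

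Where $\rho=0$ the process is empty. For $j\le4$, (10) gives

$$\mathbb E\Big[\sum_{\lambda\in\zeta\cap[0,1]}\binom{n_\lambda}j\,\Big|\,t,E\Big]=\rho\,\frac{s^j}{j!}.$$

The Bonferroni inequalities now yield

$$s-\frac{s^2}2+\frac{s^3}6-\frac{s^4}{24}\le\lim\mathbb EF(s)\le s-\frac{s^2}2+\frac{s^3}6 .$$

The number $1-e^{-s}$ lies in the same interval, which proves (b).

*Proof of (c).* Observe the same Hamiltonian at a second, independent energy $E'$, and take a joint limit $(\xi,\xi')$. Given $(t,E,E')$, the union is invariant under $V$ and satisfies (8), with the sum of the two intensities.

We claim that two marks $I_1,I_2$ of $\xi$ and two marks $I_3,I_4$ of $\xi'$ are almost surely free. Suppose that $\sum_ic_i\varphi(I_i)=0$ for all $\varphi\in V$, with $c\ne0$.

1. Since any three of the marks are free, no $c_i$ vanishes.
2. The choices $\varphi=1$ and $\varphi=\omega\cdot I$ give $c_2=-c_1$ and $c_4=-c_3$.
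3. The linear functions then give $c_1(I_1-I_2)=-c_3(I_3-I_4)$.
4. By (7), almost surely $I_1-I_2$ has no zero coordinate among $(Y,\kappa_a,\kappa_b)$. The three squares therefore give $I_1+I_2=I_3+I_4$.

This forces $E=E'$, which has probability zero, and the claim follows.

Let $Z=\sum_{\lambda\in\zeta\cap[0,1]}n_\lambda$, and define $Z'$ from $\xi'$. Lemma 4 gives

$$\mathbb E[ZZ'\mid t,E,E']=s^2\rho(E)\rho(E').$$

Let $Z_N$ be the corresponding count at finite $N$, and put $T_{N,M}=\int\min(Z_N,M)\,dE$. As $N\to\infty$, its second moment has limit at most $s^2$. Its mean has a limit that increases to $s$ as $M\to\infty$. Hence $T_{N,M}\to s$ in $L^2$ when $N\to\infty$ and then $M\to\infty$. Consequently

$$\limsup\mathbb E|F(s)-s|\le\mathbb E\int\mathbb E[Z-\mathcal Y\mid t,E]\,dE\le s^2/2,$$

where the last step is again a Bonferroni inequality. The subsequence was arbitrary, so Theorem 1 follows. ∎

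### 3.5 Level statistics at arbitrary coupling

To prove Theorem 2, choose an interior point of the box at which Lemma 1 holds. Near it, continue the minimum analytically in $\mathbf p$, with energy $\mathcal E_*$. Let $\omega$ now denote its three frequencies. Complete them to analytic coordinates $t=(\omega,v)$, and let $\mathcal T$ be a small box in these coordinates. It suffices to prove the bound for the average over $\mathcal T$.

*Expansion about the minimum.* Identify the $N$-particle space with the subspace $\hat n_0\ge0$ of the Fock space of $c=(a_-,b_+,b_-)$, where

$$\hat n_0=N-\hat n_{a-}-2\hat n_{b+}-2\hat n_{b-}.$$

Extend $H$ by zero on the complement. Then $H/N$ is a finite sum of terms $f(\bar n)\,\mathfrak m$. Here $\mathfrak m$ is a monomial in $c/\sqrt N$ and $c^\dagger/\sqrt N$, and $\bar n$ is the mean of $\hat n_0/N$ before and after $\mathfrak m$ acts. A term and its adjoint carry the same bounded function $f$. The value $x_*$ of $n_0/N$ at the minimum is positive. Near $x_*$, each $f$ is holomorphic in a fixed disc and within $O(1/N)$ of its classical limit.

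A displacement and a Bogoliubov transformation, analytic in $t$, introduce normal modes $d_j$ with frequencies $\omega_j$. Let $|m\rangle$ be their number states. For a small $\theta>0$, independent of $N$, put

$$\hbar=\frac1{N\theta^2},\qquad\mathcal A=[1,2]^3,\qquad H'=\frac{H/N-\mathcal E_*}{\theta^2}.$$

Each $c/\sqrt N$ is its classical value plus a linear combination of the operators $\theta\sqrt\hbar\,d_j$ and $\theta\sqrt\hbar\,d_j^\dagger$.

Replace each $f$ by its Taylor polynomial at $x_*$ of degree $M=\lceil10\log\hbar^{-1}\rceil$. This turns $H'$ into a Hermitian polynomial in $\sqrt\hbar\,d$ and $\sqrt\hbar\,d^\dagger$. Its words of length $j$ have coefficients of total modulus at most $C^j\theta^{j-2}$.

The words of length at most two sum to $\omega\cdot\hat I+O(\hbar)$. A word of length $j$ has range at most $j$. Its symbol is a product of $j$ factors $\sqrt{I_i+O(j\hbar)}$, each bounded by $2$ near $\mathcal A$. The remainder $R$ thus has range $O(\log\hbar^{-1})$ and norm $O(\theta)$ for large $N$.

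The Taylor error is at most $(C|x-x_*|)^{M+1}$ for all real $x$. The same counting of words gives

$$\|(\bar n-x_*)^{M+1}|m\rangle\|\le(C\theta)^{M+1}$$

for $\hbar m$ near $\mathcal A$. For small $\theta$ and large $N$, the error in $H'|m\rangle$ is therefore below $\hbar^7$. There are $O(\hbar^{-3})$ such vectors, so the operator error is below $\hbar^5$. Lemma 2 applies with $\varepsilon=C\theta$.

*Projection onto the sector.* Let $Q$ project onto $\hat n_0\ge0$ and the chosen parity. It commutes with $H'$. Let $\Psi=U|m\rangle$. Since $\|(\hat n_0/N-x_*)\Psi\|=O(\theta)$, the part of $\Psi$ with $\hat n_0<0$ has norm $O(\theta)$.

If the minimum is symmetric, each normal mode has a definite parity, and at least one is odd. We take $\mathcal L$ from a coset of $(2\mathbb Z)^3$ with the chosen parity, which $U$ preserves.

If the minimum is asymmetric, we take any coset. The odd observable $O=(a_-+a_-^\dagger)/\sqrt N$ has a classical value $o_*\ne0$, and $\|(O-o_*)\Psi\|=O(\theta)$. From $(O+o_*)\Pi=-\Pi(O-o_*)$ we obtain $\langle\Psi,\Pi\Psi\rangle=O(\theta)$.

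In both cases $\|Q\Psi\|\ge1/2$. So whenever $I\in\mathcal L$ and $(I,t)\in G(\hbar^{1/2})$, the operator $H'$ has an eigenvalue in the sector within $6\hbar^5$ of $e(I,t)$.

*Level crossings.* Choose two disjoint closed cubes in $\mathcal A$, a distance $\delta$ apart. Choose them so that both have $\mu$-measure bounded below on an open set of $(t,E)$ lying away from the boundary.

By Lemma 3 and Chebyshev's inequality, there are $L\ge1$ and $p_0>0$ with the following property. For all small $\theta$ and large $N$, with probability at least $p_0$, there are $I,I'\in\mathcal L$ such that

$$(I,t),(I',t)\in G,\qquad|I-I'|\ge\delta,\qquad|\lambda_I|,|\lambda_{I'}|\le L.\tag{11}$$

Fix such a $\theta$. On the event (11), replace $\omega$ by $\omega+\tau/D'$, with $\tau$ uniform in the ball of radius $1+8L/\delta$. Consider $\lambda_I-\lambda_{I'}$ as a function of $\tau$. By Lemma 2(i), its modulus is at most $3L$ on the unit disc perpendicular to $I-I'$. Its slope along $I-I'$ lies between $\delta/2$ and $4$. For $0<s\le1$, it therefore lies in $[s/3,2s/3]$ with probability at least $c_1s$.

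For such $\tau$, both points remain in $G(\hbar^{1/2})$. If $s$ is at least a constant times $N^{-1}$, then $s/D'\gg\hbar^5$. The two associated eigenvalues of $H'$ are then distinct and at most $s/D'$ apart. Thus, with probability at least $c_1p_0s$, the sector has a spacing at most $s/D'$ within $C/D'$ of $E$.

Each spacing accounts for a set of $E$ of length $O(1/D')$. The expected number of such spacings is hence at least $c_2sD'$. Finally, $D'\asymp D$ at fixed $\theta$, and the spacings of $H/N$ are $\theta^2$ times those of $H'$. Rescaling $s$ by a constant proves Theorem 2. ∎

## 4 Conclusions

At weak coupling, the Poisson-like behavior observed in [5, 6] survives the large-$N$ limit in a quantitative form. The averaged correlations are Poissonian through fifth order, and the absence of level repulsion holds for typical individual Hamiltonians.

The Wigner-like behavior at intermediate coupling cannot become exact for the whole spectrum. Near every parameter value in $\mathcal U$, regular levels above the ground state produce at least a constant times $sD$ spacings below $s/D$ on average. This proves the absence of repulsion predicted by the Berry–Robnik picture [4]. It is compatible with Wigner statistics in a bulk window from which the spectral edges are removed, as was done in [5, 6].

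We have not proved the full exponential spacing law. Our argument stops at five levels because six marks can lie on a conic. The statistics of the bulk at intermediate and strong coupling also remain open.
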